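# Chiral phase diagram down to zero temperature in the improved soft-wall AdS/QCD model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The improved soft-wall AdS/QCD model with 2+1 flavors describes the octet mesons and shows a critical end point (CEP) numerically, but its chiral phase boundary does not reach zero temperature. We replace its fixed charged black hole by a dynamical Born–Infeld baryon field with one free coupling $\eta$. The octet spectra and the zero-density transition are unchanged. For the fitted parameters, any positive quark masses and every $\eta>0$, we prove that the vacuum persists at $T=0$ up to a finite chemical potential, where the density and all chiral condensates jump. A first-order line leaves this point, and it ends at a CEP whenever the zero-density transition is a crossover. At large $\eta$, or without the 't Hooft term, the CEP exists with no further assumption. At high density, chiral symmetry is restored at every temperature.

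**Keywords:** chiral transition, chiral phase diagram, critical end point, AdS/QCD

## I. Introduction

At zero baryon density the chiral transition of QCD is a crossover [1]. At zero temperature the vacuum should be unaffected by the chemical potential up to a threshold, which is called the Silver Blaze property [2]. In the usual picture, a first-order line starts on the $T=0$ axis and ends at a CEP. The sign problem prevents a direct lattice test, so one would like a model, constrained by hadron data, in which this whole picture can be derived.

Fang, Wu and Zhang [3] fitted an improved soft-wall model to the octet mesons and placed it on the AdS/Reissner–Nordström (RN) black hole. They found a CEP numerically at $(\mu_B,T)\simeq(390,145)$ MeV. They also pointed out that the transition temperature falls too slowly at large $\mu_B$. Following [4], they bracketed the first-order line between spinodals and did not compare free energies.

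The difficulty at large $\mu_B$ comes from the background. The extremal RN black hole has an AdS$_2$ throat of squared radius $1/12$, and the chiral scalar has squared mass below $-3$ there. The AdS$_2$ stability bound $-1/4$ is therefore violated at every $\mu_B$, and the symmetric phase is always unstable at $T=0$. This is the mechanism of [5].

Holographic CEPs have also been found in Einstein–Maxwell–dilaton theory [6] and with a scalar–dilaton coupling [7]. A coupling $F^2|X|^2$ between the baryon field and the chiral scalar was used in [8]. A back-reacted 2+1 flavor model calibrated to lattice data gives $(768,75.4)$ MeV [9]. A soft-wall study on a fixed Born–Infeld black hole found no CEP [10]. Dynamical Born–Infeld baryon fields are standard in probe-brane models [11,12] and in V-QCD [13], and we take that idea from them. These determinations of the CEP are numerical and hold for particular parameter values.

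In this work we keep the action and parameters of [3] and make the baryon field dynamical. We prove the following for every $\eta>0$.

1. At $T=0$ the Silver Blaze property holds up to a finite $\mu_0$, where a first-order transition occurs. Any prescribed $\mu_0$ is obtained for exactly one $\eta$.
2. A continuous first-order line starts there. It ends at a CEP unless it meets a phase transition of the zero-density theory. That exception is excluded analytically for large $\eta$ or vanishing 't Hooft coupling. At the physical point it is excluded for every $\eta$ by the crossover computed in [3].
3. At large $T$ or large $\mu_B$ the ground state is unique, and the bulk scalar is of the order of the quark masses.

We do not compute numerical coordinates for the CEP.

Section II defines the model. Section III fixes its parameters and establishes the properties of its ground states. Section IV derives the phase diagram, and Sec. V contains concluding remarks.

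## II. The improved soft-wall AdS/QCD model with a dynamical baryon field

### A. Scalar sector

All flavor fields are probes of the metric

$$ds^2=z^{-2}\left(f\,dt^2-d\vec x^{\,2}-dz^2/f\right),\qquad f=1-z^4/z_h^4,\qquad T=1/(\pi z_h).$$

Zero temperature means $z_h=\infty$. The action of [3] is

$$S_X=\int d^5x\sqrt g\,e^{-\Phi}\Big[\mathrm{Tr}\Big\{|DX|^2-m_5^2|X|^2-\lambda|X|^4-\frac{F_L^2+F_R^2}{4g_5^2}\Big\}-\gamma\,\mathrm{Re}\det X\Big],$$

with $m_5^2=-3-\mu_c^2z^2$ and $\Phi=\mu_g^2z^2(1-e^{-\mu_g^2z^2/4})$.

As in [3], we consider homogeneous states $X=\mathrm{diag}(\chi_u,\chi_d,\chi_s)/\sqrt2$ with $\chi_d=\chi_u$. Put $w=z^{-5}e^{-\Phi}$ and $\kappa=-\gamma/(2\sqrt2)$. The free-energy integrand is

$$\mathcal L=w\left[\tfrac12z^2f|\chi'|^2+V\right],\qquad V=\sum_i\left(\tfrac12m_5^2\chi_i^2+\tfrac14\lambda\chi_i^4\right)-\kappa\chi_u\chi_d\chi_s .$$

Near the boundary,

$$\chi_i=s_iz+\kappa s_js_kz^2+l_iz^3\ln z+\frac{\sigma_i}{\sqrt2\,\zeta}z^3+\cdots,\qquad s_i=\frac{\zeta m_i}{\sqrt2},\qquad \zeta=\frac{\sqrt3}{2\pi}.$$

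Here $(i,j,k)$ are the three flavors and $\sigma_i$ are the condensates. The coefficients $l_i$ depend only on the masses and couplings.

### B. Baryon sector

Let $A_M$ be the quark-number gauge field, with field strength $F_{MN}$. We add

$$S_B=\tau\int d^5x\sqrt g\,e^{-\Phi}\left[Y-\sqrt{Y^2+\frac{F_{MN}F^{MN}}{2b^2}}\right],\qquad Y=\tfrac13\mathrm{Tr}\,(1+\eta X^\dagger X)^2 .\tag{1}$$

On our ansatz $Y=1+\sum_i(\eta\chi_i^2/3+\eta^2\chi_i^4/12)$.

The quark density $n$ is the momentum conjugate to $A_t$, and it is independent of $z$ by Gauss's law. Define

$$y=\frac{nz^3e^\Phi}{n_*}=\Big(\frac z{z_n}\Big)^3e^\Phi,\qquad n_*=\frac\tau b,\qquad h(y)=\sqrt{1+y^2}-1 .$$

Gauss's law gives $z^2|A_t'|=bYh'(y)$. The Legendre transform of (1) is then $\tau\int whY$. Unless stated otherwise, integrals run over $0<z<z_h$. We shall use

$$\tfrac13\min(y,y^2)\le h\le\min(y,\tfrac12y^2),\qquad h\ge y-1,\qquad yh'\le2h .$$

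### C. Grand potential

Let $\vartheta$ be a smooth cutoff, equal to 1 on $[0,\frac12]$ and to 0 beyond 1. For some $z_0\le z_h/2$, put $\chi_i^0=(s_iz+\kappa s_js_kz^2)\vartheta(z/z_0)$. A field $\chi=\chi^0+\psi$ is admissible if

$$N[\psi]=\int w\sum_i\left(z^2f\psi_i'^2+\psi_i^2+\psi_i^4\right)<\infty .$$

The Cauchy–Schwarz inequality gives $\psi=o(z^2)$ at the boundary and $\psi^2=O(|\ln(z_h-z)|)$ at the horizon. The renormalized scalar free energy is

$$E[\chi]=\lim_{\epsilon\to0}\left[\int_\epsilon^{z_h}\mathcal L(\chi)+\epsilon^{-3}\,{\chi^0}'(\epsilon)\cdot\psi(\epsilon)-\int_\epsilon^\infty\mathcal L(\chi^0)\big|_{f=1}\right].$$

A change of $z_0$ only adds a constant. With $\mu=\mu_B/3$, the grand potential functional is

$$G[n,\chi]=F_n[\chi]-\mu n,\qquad F_n[\chi]=E[\chi]+\tau\int whY .\tag{2}$$

Writing $\mathcal D\chi=w^{-1}(wz^2f\chi')'$ and $Y_i=\partial Y/\partial\chi_i$, its stationarity conditions for $n>0$ are

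$$\mathcal D\chi_i=\partial_iV+\tau hY_i,\qquad \mu=b\int\frac{dz}{z^2}\,h'(y)\,Y .\tag{3}$$

A *ground state* is a minimizer of $G$ over $n\ge0$ and admissible $\chi$. We set

$$\varepsilon_T(n)=\min_\chi F_n,\qquad W_T(n)=\varepsilon_T(n)-\varepsilon_T(0),\qquad \Omega=\min_n\,[\varepsilon_T(n)-\mu n].$$

A *coexistence point* has ground states of different densities. A point with $T>0$ is *regular* if its ground state is unique and has a positive definite Hessian. A crossover at zero density means that every point with $\mu=0$ and $T>0$ is regular.

## III. Octet meson spectra and ground states

### A. Input parameters

The action (1) is of at least second order in $F_{MN}$. It therefore contributes neither to the zero-density background nor to the quadratic action of the octet fields. All masses and decay constants of [3] carry over, as does its transition at $\mu=0$. The fitted values are:

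| $m_u$ (MeV) | $m_s$ (MeV) | $\mu_g$ (MeV) | $\mu_c$ (MeV) | $\lambda$ | $\gamma$ |
|---|---|---|---|---|---|
| 3.24 | 98 | 480 | 877.8 | 130 | −69.53 |

Our proofs use only

$$m_i>0,\qquad\gamma\le0,\qquad\gamma^2<100\lambda,\qquad\mu_c^2>\Lambda\equiv\sup_z\frac{\Phi'}z=2(1+e^{-2})\mu_g^2 .\tag{4}$$

The fit satisfies these conditions: $\gamma^2/\lambda\simeq37.2$, $\mu_c^2\simeq0.771\ \mathrm{GeV}^2$ and $\Lambda\simeq0.523\ \mathrm{GeV}^2$.

The constants $\tau,b>0$ are arbitrary in the proofs, but the free quark gas fixes them. At large $T$ or $\mu$ one can set $Y=1$ and $\Phi=0$ in (3). Requiring $n=3T^2\mu$ for $\mu\ll T$ and $n=3\mu^3/\pi^2$ for $T=0$ gives

$$\frac{b^2}\tau=\frac{2\pi^2}3,\qquad b^2=\frac1{2I^3},\qquad I=\int_0^\infty\frac{x\,dx}{\sqrt{1+x^6}}=\frac{\Gamma(\frac13)\Gamma(\frac16)}{6\sqrt\pi}.$$

Thus $b\simeq0.426$ and $\tau\simeq0.0276$, and $\eta$ is the only new parameter. Below, $c$ and $C$ denote positive constants that may change from line to line.

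### B. Existence of ground states

We first bound the massless functional $E_0[\psi]=\int\mathcal L(\psi)$ by completing a square, as in Bogomolny's method. Let $v=|\psi_i|$ and $q=kv-\beta v^2$, with $k>0$ and $\beta\ge0$. Since $f(zv'-q)^2\ge0$ and $f\le1$,

$$\tfrac12z^2fv'^2\ge zf\left(\tfrac12kv^2-\tfrac13\beta v^3\right)'-\tfrac12q^2 .$$

Multiply by $w$ and integrate by parts, using $-(zwf)'=w(4+zf\Phi')$ and $0\le\Phi'\le\Lambda z$. The boundary terms vanish, and

$$\tfrac12\int wz^2fv'^2\ge\int w\left[\tfrac12k(4-k)v^2+\beta\left(k-\tfrac43\right)v^3-\tfrac12\beta^2v^4-\tfrac13\beta\Lambda z^2v^3\right].\tag{5}$$

The case $k=2$, $\beta=0$ is Hardy's inequality, $\int wz^2fv'^2\ge4\int wv^2$.

The condition $\gamma^2<100\lambda$ says that $\kappa<5\sqrt{\lambda/2}$. We can therefore choose $k$ just below 3, $\beta$ just below $\sqrt{\lambda/2}$, and a small $\delta>0$ such that

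$$(1-\delta)k(4-k)>3,\qquad(1-\delta)\beta\left(k-\tfrac43\right)>\kappa/3 .$$

Apply (5) to the fraction $1-\delta$ of the kinetic term. Use $|\psi_u\psi_d\psi_s|\le\frac13\sum_i|\psi_i|^3$ and $z^2v^3\le\epsilon v^4+z^4v^2/(4\epsilon)$. The result is

$$E_0[\psi]\ge cN[\psi]-C\int w(z^2+z^4)|\psi|^2,\tag{6}$$

with constants independent of $T$ and $\eta$.

**Lemma 1.** *Ground states exist for all $T,\mu\ge0$, and they have $\chi_i>0$. The function $\varepsilon_T(n)$ is continuous on $T,n\ge0$, and $\varepsilon_T(n)/n\to\infty$ as $n\to\infty$, locally uniformly in $T$. If $(T_j,\mu_j)\to(T,\mu)$ with $T>0$, ground states at $(T_j,\mu_j)$ have a subsequence converging in norm to a ground state.*

*Proof.* The profile $\chi^0$ solves the zero-density equation up to $O(z^3)$. Hence

$$E[\chi^0+\psi]=E[\chi^0]+E_0[\psi]+\int_0^{z_0}w\;O\!\left(z^3|\psi|+z|\psi|^2+z|\psi|^3\right).$$

The last integrand and the error term of (6) are bounded by $\epsilon w(|\psi|^2+|\psi|^4)$ plus a fixed integrable function. Thus $E\ge cN-C$, uniformly for $z_h\ge2z_0$. At large $n$ the region $z<z_n$ gives $\int wh\ge cn^{4/3}$. Minimizing sequences are therefore bounded.

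The leading quadratic form is a sum of nonnegative terms:

$$\int w(z^2f\psi_i'^2-3\psi_i^2)=\int w\left[f(z\psi_i'-2\psi_i)^2+(5-4f+2zf\Phi')\psi_i^2\right].\tag{7}$$

It is lower semicontinuous under local weak convergence. On bounded intervals the other terms converge by dominated convergence, using the pointwise bounds of Sec. II C. At large $z$ their integrand exceeds $-Cw(1+z^4)$, so Fatou's lemma applies. This proves existence, and also lower semicontinuity in $T$, including at $T=0$.

For $T>0$, the form (7) is an equivalent Hilbert norm, so convergence of energies gives convergence in norm. In the variable $z/z_h$ the functional depends continuously on $T>0$. At $T=0$, any admissible field is approximated in energy by $\chi\,\vartheta(z/R)$ with $R\to\infty$. These trial fields give upper semicontinuity as $T\to0$, and continuity at $n=0$. For $n>0$ we have $W_T(n)\le W_T(kn)\le k^2W_T(n)$ when $k\ge1$. Separate continuity and monotonicity in $n$ give joint continuity.

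Finally, replacing $\chi_i$ by $|\chi_i|$ does not increase $G$. The strong maximum principle applied to (3) then excludes zeros, so $\chi_i>0$. ∎

### C. Ordering of ground states

Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum. Since $\kappa\ge0$, nonnegative fields satisfy

$$E[\chi\vee\tilde\chi]+E[\chi\wedge\tilde\chi]\le E[\chi]+E[\tilde\chi].\tag{8}$$

For $Y$ the same relation holds pointwise with equality. Our use of (8) follows the standard lattice argument of [14].

**Lemma 2.** *(i) If $\chi^{(1)}$ and $\chi^{(2)}$ minimize $F_{n_1}$ and $F_{n_2}$ with $n_1<n_2$, then $\sigma_i^{(1)}>\sigma_i^{(2)}$ for every flavor.*

*(ii) For $T,\mu>0$ there are finitely many ground states, and their densities are distinct. Any nonzero null vector of their Hessians has $\delta n\ne0$.*

*Proof.* (i) Write $h_1<h_2$ for the two functions $h(y)$. By (8),

$$F_{n_1}[\chi^{(1)}\vee\chi^{(2)}]+F_{n_2}[\chi^{(1)}\wedge\chi^{(2)}]\le\varepsilon_T(n_1)+\varepsilon_T(n_2)-\tau\int w(h_2-h_1)\left[Y(\chi^{(2)})-Y(\chi^{(1)}\wedge\chi^{(2)})\right].$$

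Minimality forces $d=\chi^{(1)}-\chi^{(2)}\ge0$. Subtracting the field equations gives $(-\mathcal D+m_5^2+U_i)d_i>0$, where $U_i=O(z^2)$ at the boundary. Hence $d_i>0$.

Near $z=0$ this operator maps $z^3+z^4$ to $-3z^4+O(z^5)<0$. It also obeys the comparison principle there, by Hardy's inequality. Thus $d_i\ge cz^3$, which proves (i).

(ii) Here $n>0$, because $W_T(n)=O(n^2)$. If two ground states have the same density, (8) shows that their maximum and minimum are also ground states. Both satisfy the second equation in (3). Since $Y$ is strictly increasing, they coincide.

Suppose $(0,\delta\chi)$ is a null vector. The Hessian is nonnegative, and its flavor-mixing entries $-\kappa\chi_k$ are nonpositive. Hence $(0,|\delta\chi|)$ is also a null vector. The row of the Hessian belonging to $n$ gives $\int w\,\partial_nh\sum_iY_i|\delta\chi_i|=0$, so $\delta\chi=0$. The kernel thus has dimension at most one.

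For $T>0$, $G$ is analytic, and its Hessian is a compact perturbation of a positive definite form, by (7). Lyapunov–Schmidt reduction therefore leaves one analytic function of one variable. A ground state is either isolated, or interior to an arc of ground states along which $n$ is strictly monotone.

The non-isolated ground states form a compact set. If it were nonempty, its element of largest density could not lie inside such an arc. So all ground states are isolated, and by compactness they are finite in number. ∎

### D. Restoration at high temperature or density

Put $s=\max_is_i$, $K^3=1+6/(\eta\tau)$ and $\ell=\min(z_h,Kz_n)$.

**Lemma 3.** *There are finite $T_{\max}$ and $\mu_{\max}$ with the following property. If $T\ge T_{\max}$ or $\mu\ge\mu_{\max}$, the ground state is unique, the point is regular when $T>0$, and $\chi_i\le4s\ell$ for all $z$.*

*Proof.* Given $c$ and $C$, for sufficiently small $\ell$ we have

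$$C(z^2+z^4)\le c+\tfrac13\eta\tau h\qquad(0<z<z_h).\tag{9}$$

This is clear below some fixed $z$. If $z_h$ exceeds that value, then $\ell=Kz_n$, and (9) follows from $h\ge(z/z_n)^3e^\Phi-1$.

*Step 1: the pointwise bound.* Let $u=\min(z/\ell,1)$, and put $\bar\chi_i=\delta(u+u^2)$ with $\delta=2s\ell$. Take $\ell$ so small that $2\mu_c^2\ell^2+4\kappa\delta\le1$.

For $z<\ell$ we have $(\mathcal D+3)u\le0$ and $(\mathcal D+3)u^2\le-u^2$. Therefore

$$-\mathcal D\bar\chi_i+\partial_iV(\bar\chi)\ge\delta u^2\,(1-2\mu_c^2\ell^2-4\kappa\delta)\ge0 .$$

For $z>\ell$ we have $\frac23\eta\tau h\ge4(z/\ell)^3\ge3+\mu_c^2z^2+2\kappa\delta$. The kink at $z=\ell$ is concave. So $\bar\chi$ is a supersolution of the first equation in (3).

Let $\chi$ minimize $F_n$. The function $\psi=(\chi-\bar\chi)_+$ vanishes near the boundary, so the following energy difference is well defined. Expanding about $\bar\chi$ gives

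$$F_n[\bar\chi+\psi]-F_n[\bar\chi]\ge E_0[\psi]+\int w\left(\tfrac13\eta\tau h-2\kappa\delta\right)|\psi|^2 .$$

By (6) and (9), the right side is positive unless $\psi=0$. By (8) and minimality, the left side is nonpositive. Hence $\chi\le\bar\chi\le4s\ell$.

*Step 2: convexity.* Fix a small $\ell_0$, and consider the convex set of $(n,\chi)$ with $\ell\le\ell_0$ and $0\le\chi_i\le4s\ell_0$. The Hessian of $G$ is $I_\chi+I_Y+2I_m\delta n+I_n\delta n^2$, where $I_\chi$ is the Hessian of $E$ and

$$I_Y=\tau\!\int\! wh\sum_iY_{ii}\,\delta\chi_i^2,\qquad I_m=\tau\!\int\! w\,\partial_nh\sum_iY_i\,\delta\chi_i,\qquad I_n=\frac\tau{n^2}\!\int\! wy^2h''Y .$$

Since $n\partial_nh\le2h$ and $Y_i\le\chi_iY_{ii}$, the Cauchy–Schwarz inequality gives $I_m^2\le C\ell_0^2\,I_Y\,n^{-2}\int wh$.

We claim that $\int wh\le Cn^2I_n$. For $z<\min(z_h,z_n)$ we have $y\le2$, so $h\le Cy^2h''$. If $z_n<z_h$, the remaining region contributes at most $z_n^{-4}$, while $n^2I_n\ge cz_n^{-4}$. This proves the claim.

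For small $\ell_0$ it follows that $I_m^2\le I_YI_n/4$. By Hardy's inequality, the Hessian is then at least

$$\int w\left(1-\mu_c^2z^2-8\kappa s\ell_0+\tfrac13\eta\tau h\right)|\delta\chi|^2+\tfrac12I_n\delta n^2 ,$$

which is positive by (9). At $n=0$ one has $I_m=I_Y=0$ and $I_n>0$, with the same conclusion.

*Step 3: the range of parameters.* The condition $\ell\le\ell_0$ holds if $z_h\le\ell_0$, or if $n$ exceeds some $n_{\max}$. For $z_h\ge\ell_0$, the trial field $\chi^0$ gives $W_T(2n_{\max})\le C$. A ground state with $n\le n_{\max}$ then requires $\mu n_{\max}\le C$. This defines $\mu_{\max}$. ∎

## IV. Chiral transition and phase diagram

### A. First-order transition at zero temperature

The central observation is that the energy per quark diverges at *small* density.

Let $e[v]=\int w(\frac12z^2fv'^2+\frac12m_5^2v^2+\frac14\lambda v^4)$. For $\varphi>0$, integration by parts gives the Picone identity (compare [15])

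$$e[\theta\varphi]-e[\varphi]=\int w\left[\tfrac12z^2f\varphi^2\theta'^2+\tfrac14\lambda\varphi^4(1-\theta^2)^2+\tfrac12(1-\theta^2)\varphi\,r\right],\tag{10}$$

where $r=\mathcal D\varphi-m_5^2\varphi-\lambda\varphi^3$.

Set $T=0$. By (4) we can choose $0<a<s_s$ with $\lambda a^2\le\mu_c^2-\Lambda$. For $\varphi=az$,

$$r=(\mu_c^2z^2-z\Phi'-\lambda a^2z^2)\varphi\ge0 .$$

Take any admissible $\chi\ge0$, and replace $\chi_s$ by $\max(\chi_s,\varphi)$. This changes nothing near the boundary and does not increase the determinant term. Equation (10), with $\theta=\min(\chi_s/\varphi,1)$, gives

$$E[\chi]-\min E\ge\frac\lambda4\int w\,(a^2z^2-\chi_s^2)_+^2 .\tag{11}$$

Define $y_\eta$ by $\tau\eta^2h(y_\eta)=3\lambda$, and let $Z(n)$ be the point where $y=y_\eta$:

$$nZ^3e^{\Phi(Z)}=n_*y_\eta .$$

For $z>Z$ the baryon term satisfies $\tau hY\ge\lambda\chi_s^4/4$. Also $(a^2z^2-\chi_s^2)_+^2+\chi_s^4\ge a^4z^4/2$. Adding the baryon term to (11) therefore gives

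$$W_0(n)\ge\frac{\lambda a^4}8\int_Z^\infty\frac{e^{-\Phi}}z\,dz .\tag{12}$$

For $z\ge Z$ we have $-(e^{-\Phi}/z^2)'\le(\Lambda+2/Z^2)e^{-\Phi}/z$. The integral is thus at least $e^{-\Phi(Z)}/(\Lambda Z^2+2)$, and

$$\boxed{\ \frac{W_0(n)}n\ge\frac{\lambda a^4}{8n_*y_\eta}\,\frac{Z^3}{\Lambda Z^2+2}\ \longrightarrow\ \infty\qquad(n\to0).\ }\tag{13}$$

A dilute gas must either pay the large factor $Y$ in the infrared or melt the condensate there. Both options cost more than any constant per quark.

**Theorem 1.** *Assume (4) and $\eta>0$. Then $\mu_0=\min_{n>0}W_0(n)/n$ exists and is positive. At $T=0$ and $\mu<\mu_0$ the ground state is the vacuum. At $\mu_0$ the density jumps from zero to a positive value, and $\sigma_u$ and $\sigma_s$ both drop discontinuously. The map $\eta\mapsto\mu_0$ is a continuous increasing bijection of $(0,\infty)$ onto itself.*

*Proof.* The function $W_0(n)/n$ is continuous and positive. It diverges at both ends, by (13) and Lemma 1. Its minimum is therefore attained, and there is a smallest minimizing density $n_0>0$.

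For $\mu<\mu_0$, only $n=0$ minimizes $W_0(n)-\mu n$. At $\mu_0$ both $0$ and $n_0$ do, and no density between them does. Lemma 2(i) gives the jumps of the condensates.

Increasing $\eta$ strictly increases the baryon term of any positive field, so $\mu_0$ is strictly increasing. For $k\ge1$, the bound $Y(k\eta)\le k^2Y(\eta)$ gives $\mu_0(k\eta)\le k^2\mu_0(\eta)$. Hence $\mu_0$ is continuous.

For the limit $\eta\to0$, fix $\delta>0$. By dominated convergence, choose $n$ with $\tau\int wh<\delta n$. Next choose a compactly supported trial field with $E-\min E<\delta n$. Then $\limsup_{\eta\to0}\mu_0\le2\delta$.

For $\eta\to\infty$ we have $y_\eta\asymp1/\eta$. If $n\le1/\eta$, then $Z\ge c$, and (13) gives

$$W_0(n)\ge c\,\eta n\qquad(n\le1/\eta).\tag{14}$$

Given $M>0$, we now check that $W_0(n)/n>M$ for all $n$ once $\eta$ is large:

- For $n\le1/\eta$ this follows from (14).
- For $1/\eta\le n\le n_a$, monotonicity and (14) give $W_0/n\ge c/n_a$, which exceeds $M$ for a small fixed $n_a$.
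- Above a large fixed $n_b$, it follows from $\int wh\ge cn^{4/3}$.
- On $[n_a,n_b]$, the bound (12) diverges because $Z\to0$. ∎

In particular, exactly one $\eta$ places the onset of dense matter at the empirical value $\mu_B=923$ MeV.

### B. The first-order line and its end point

We need two local facts.

*Continuation.* Suppose that at some point with $\mu>0$ there are ground-state densities on both sides of $\bar n$, but none equal to $\bar n$. Let $\Omega_-$ and $\Omega_+$ be the minima of $\varepsilon_T(n)-\mu n$ over $n\le\bar n$ and $n\ge\bar n$.

By Lemma 1 both are continuous, and near the given point neither is attained at $\bar n$. Hence $\Omega_+-\Omega_-$ is strictly decreasing in $\mu$ there. Its zero defines a continuous curve of coexistence points through the given point. This argument also applies at $T=0$.

*Degenerate ground states.* Let $x_*=(n_E,\chi_E)$ be a ground state at $T,\mu_E>0$ with a degenerate Hessian. By Lemma 2 it has a null vector $v$ with $\delta n=1$. Minimality removes the cubic term, so $G[x_*+tv]=G[x_*]+O(t^4)$.

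Use $x_*+tv$ as a trial state at $\mu=\mu_E+\Delta$, and let $n$ be any ground-state density there. Then

$$\Omega(\mu_E)-n\Delta\le\Omega(\mu)\le\Omega(\mu_E)-(n_E+t)\Delta+Ct^4 .$$

Taking $t$ to be a small multiple of $\Delta^{1/3}$ gives, for small $\Delta$,

$$|n-n_E|\ge c\,|\mu-\mu_E|^{1/3}.\tag{15}$$

We call the end of a coexistence line a *CEP* if it has $T,\mu>0$ and its ground state is unique but degenerate. By Lemma 1, the two phases merge there. By (15), the baryon susceptibility is infinite.

**Theorem 2.** *Assume (4) and $\eta>0$. There is a continuous line of coexistence points $\mu_{\rm tr}(T)>0$, $0\le T<T_E$, with $\mu_{\rm tr}(0)=\mu_0$ and $0<T_E<\infty$. It converges to a point $(\mu_E,T_E)$ with $\mu_E<\infty$. This point is either a CEP or a non-regular point of the zero-density theory. The line can be chosen to end at a CEP in each of the following cases:*

- *(a) the zero-density transition is a crossover;*
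- *(b) $\gamma=0$;*
- *(c) $\eta$ is sufficiently large.*

*Proof.* Theorem 1 and continuation with $\bar n=n_0/2$ give a line for small $T$. Take a maximal continuous extension of it, defined on $[0,T_E)$. Lemma 3 gives $T_E\le T_{\max}$ and $\mu_{\rm tr}\le\mu_{\max}$.

The limit points of $\mu_{\rm tr}(T)$ as $T\to T_E$ form a closed interval. None of them is regular. Otherwise the coexisting states would converge to one nondegenerate minimizer, contradicting the implicit function theorem.

At a non-regular point with $\mu>0$, the density $n(\mu)$ either jumps, by Lemma 2, or has infinite slope, by (15). But $n(\mu)$ is monotone, because $\Omega$ is concave, so it has a finite derivative almost everywhere. The interval is therefore a single point $\mu_E$.

Suppose $\mu_E>0$. If there were several ground states at $(\mu_E,T_E)$, Lemma 2 would leave a gap between two of their densities. Continuation would then extend the line, contradicting maximality. So the ground state is unique, and it is degenerate because the point is not regular. This is a CEP.

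If $\mu_E=0$, then $n=0$, $I_m=0$ and $I_n>0$. The failure of regularity then belongs to $E$ alone, that is, to the zero-density theory. This proves the alternative and case (a).

For $\gamma=0$, apply (10) to each component of a positive solution, for which $r=0$. The right side is positive unless $\theta=1$, and its second variation is positive definite. Every zero-density point with $T>0$ is therefore regular, which proves (b). Case (c) is proved in the next subsection. ∎

Hypothesis (a) does not involve $\eta$. At the physical point it is the crossover found numerically in [3].

### C. Strong coupling

At $n=0$, the proof of Lemma 3 does not involve $\eta$. There is thus a temperature $T_1$, independent of $\eta$, such that the zero-density theory is regular for $T\ge T_1$. In units of GeV, we claim that for large $\eta$, uniformly in $T\le T_1$,

$$W_T(1)\le C\eta^{1/2},\qquad W_T(1/\eta)\ge c .\tag{16}$$

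For the upper bound, use the trial field $\chi^0\vartheta(z/R)$. It costs $O(R^{-2})$ in $E$ and $O(1+\eta R^4+\eta^2R^6)$ in the baryon term. Choose $R=\eta^{-1/4}$.

For the lower bound, fix a compact interval $J\subset(0,1/(\pi T_1))$. At $n=1/\eta$ we have $\eta^2h\ge c$ on $J$, so

$$W_T(1/\eta)\ge\min_\chi\Big(E+c\int_J\sum_i\chi_i^4\Big)-\min_\chi E .$$

The right side does not depend on $\eta$. It is positive because minimizers of $E$ do not vanish on $J$. It is continuous on $[0,T_1]$ by the argument of Lemma 1. This proves (16).

If $\bar n=1/\eta$ were a ground-state density, comparison with $n=0$ and $n=1$ would give $W_T(\bar n)/\bar n\le W_T(1)$. For large $\eta$ this contradicts (16). So for every $T\le T_1$ the density jumps across $\bar n$ at a unique positive $\mu$. By continuation, this value depends continuously on $T$.

At $T=0$, (16) gives $\mu_0\le C\eta^{1/2}$, and (14) then gives $n_0>1/\eta$. The line just constructed therefore starts at $\mu_0$. Its maximal extension has $T_E>T_1$, so it cannot end on the axis $\mu=0$. This proves case (c) with no numerical input.

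The same estimates show that the transition removes the bulk condensate in a single step. From $\mu_0n_0=W_0(n_0)\ge c$ we get $n_0\ge c\eta^{-1/2}$. The baryon term is at most $\mu_0n_0$. On any compact interval $J\subset(0,\infty)$, the dense phase at $T=0$ therefore obeys

$$\int_J\sum_i\chi_i^4\le\frac{C\mu_0}{\eta^2\min(n_0,1)}\le\frac C\eta .$$

The vacuum on the other side of the transition does not depend on $\eta$.

### D. The transition line in the chiral limit

For massless quarks, the position of the line at strong coupling follows from zero-density data. Define

$$\mathcal B(T)=-\min E,\qquad P(T,\mu)=\max_n\Big[\mu n-\tau\int wh\Big].$$

These are the condensation energy and the pressure of the symmetric phase. Neither depends on $\eta$. Fix a temperature with $\mathcal B(T)>0$.

The bound $h\ge\frac13\min(y,y^2)$ shows that (9) holds for all $n\ge n_1=C\eta^{-1/2}$ when $\eta$ is large. By (6), $\chi=0$ is then the only minimizer of $F_n$. Let $\mu_{\rm tr}$ be the largest $\mu$ for which some ground state has $n\le n_1$.

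At $\mu_{\rm tr}$ there is also a ground state with $n\ge n_1$. It has $\chi=0$, so $\Omega=-P$. The trial state with $n=0$ gives $\Omega\le-\mathcal B$, and the ground state with $n\le n_1$ gives $\Omega\ge-\mathcal B-\mu_{\rm tr}n_1$. Thus

$$\mathcal B(T)\le P(T,\mu_{\rm tr})\le\mathcal B(T)+C\mu_{\rm tr}\,\eta^{-1/2}.\tag{17}$$

The density of the symmetric phase at $\mu_{\rm tr}$ is bounded below independently of $\eta$, because $P\ge\mathcal B>0$. It therefore exceeds $n_1$ for large $\eta$. The transition is of first order, from a broken phase to an exactly symmetric one.

Equation (17) is the bag-model condition, with a controlled error. The dilaton only increases $wh$, so $P(0,\mu)\le3\mu^4/(4\pi^2)$. At $T=0$ the transition thus lies at $\mu_B\ge3\,[4\pi^2\mathcal B(0)/3]^{1/4}$.

## V. Conclusion and remarks

We have extended the improved soft-wall model of [3] by a dynamical baryon field, without changing its octet spectra or its zero-density transition. The extended model has a Silver Blaze region, a first-order transition at $T=0$ and chiral restoration at high density. The RN treatment has neither the Silver Blaze region nor restoration at $T=0$. The first-order line is defined by equality of grand potentials at physical quark masses, and it ends at a CEP under any of the conditions of Theorem 2.

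These results hold throughout the parameter range (4), and the CEP does not require the 't Hooft term. To our knowledge, the connection of a CEP to the zero-temperature axis has not previously been proved in a soft-wall model.

The results have several limits.

- They concern homogeneous classical states in the probe approximation, with the baryon action (1). The coordinates found in [3] do not carry over to this model.
- We have not located the CEP numerically or excluded additional first-order lines.
- We have not determined the size of the jump when $3\mu_0=923$ MeV. It may be small at weak coupling.
- Case (c) of Theorem 2 places the CEP at high temperature. It is an existence statement and not a phenomenological estimate.

A numerical solution of (3) would allow a comparison with the back-reacted model [9]. It would also test the model against the lattice analysis [16], which excludes a CEP below $\mu_B=450$ MeV at the $2\sigma$ level.

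## References

1. Y. Aoki, G. Endrődi, Z. Fodor, S. D. Katz and K. K. Szabó, Nature **443**, 675 (2006).
2. T. D. Cohen, Phys. Rev. Lett. **91**, 222001 (2003).
3. Z. Fang, Y.-L. Wu and L. Zhang, arXiv:1904.04695.
4. Z. Fang, Y.-L. Wu and L. Zhang, arXiv:1810.12525.
5. N. Iqbal, H. Liu, M. Mezei and Q. Si, arXiv:1003.0010.
6. O. DeWolfe, S. S. Gubser and C. Rosen, arXiv:1012.1864.
7. S. P. Bartz, R. C. Meadows and G. Brock, arXiv:2404.10104.
8. X.-Y. Liu, X.-C. Peng, Y.-L. Wu and Z. Fang, arXiv:2312.01346.
9. J.-Y. Shen, X.-Y. Liu, J.-R. Wu, Y.-L. Wu and Z. Fang, arXiv:2511.11273.
10. H. A. Ahmed and P. A. Abdoul, arXiv:2608.09489.
11. S. Kobayashi, D. Mateos, S. Matsuura, R. C. Myers and R. M. Thomson, arXiv:hep-th/0611099; D. Mateos, S. Matsuura, R. C. Myers and R. M. Thomson, arXiv:0709.1225.
12. N. Evans, A. Gebauer, M. Magou and K.-Y. Kim, arXiv:1109.2633.
13. T. Alho, M. Järvinen, K. Kajantie, E. Kiritsis, C. Rosen and K. Tuominen, arXiv:1312.5199; N. Jokela, M. Järvinen, T. Mitra and A. Piispa, arXiv:2609.39598.
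14. D. M. Topkis, Oper. Res. **26**, 305 (1978).
15. H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
16. S. Borsányi *et al.*, arXiv:2502.10267.
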